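# Small levels of scattered spaces in Cohen extensions: a proof by interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász, Shelah, Soukup and Szentmiklóssy proved that, after adding any number of Cohen reals to a model $V$, a locally compact scattered space has at most $(2^{\aleph_0})^V$ countable levels. We give a short proof that uses neither isomorphisms of names nor ranks of trees. It yields more: only the first of the levels in question has to be countable, and the others may have size up to $(2^{\aleph_0})^V$.

## 1. Known results and what is new

All spaces are Hausdorff. A space is *scattered* if every nonempty subspace has an isolated point, and *LCS* means locally compact and scattered. A *level* is a nonempty Cantor–Bendixson level.

Throughout, $V$ is any model of ZFC, $\kappa=(2^{\aleph_0})^+$ is computed in $V$, and $V[G]$ is obtained by adding any number of Cohen reals. By the ccc, $\kappa$ is still a regular cardinal in $V[G]$.

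Baumgartner and Shelah [1] showed that there can consistently be an LCS space of height $\omega_2$ with all levels countable. Just [6] showed that there is none in the Cohen extension of a model of CH. Juhász, Soukup and Szentmiklóssy [5] derived Just's conclusion from their principle $C^s(\omega_2)$.

The main theorem of Juhász, Shelah, Soukup and Szentmiklóssy [4, Theorem 2.1] strengthens Just's result. It is the case of the following theorem in which *every* $E_\alpha$ is countable.

**Theorem 1.** *In $V[G]$, no LCS space has pairwise disjoint nonempty subsets $E_\alpha$ $(\alpha<\kappa)$ such that $E_0$ is countable, every $E_\alpha$ has size less than $\kappa$, and*
$$E_\beta\subseteq\overline{E_\alpha}\qquad\text{whenever }\alpha<\beta<\kappa .$$

The levels of a scattered space are disjoint, and the closure of each contains all later ones. So in $V[G]$ an LCS space has fewer than $\kappa$ countable levels. Moreover, above any countable level it has fewer than $\kappa$ levels of size less than $\kappa$.

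**Earlier proofs.** The proof in [4] codes the space by a matrix of sets. It passes through two notions of extendibility for matrices, using isomorphic elementary submodels and automorphisms of the forcing.

The simplest earlier proof I know is Kunen's [8]. He attaches to each $E_\alpha$ a countable algebra of clopen sets separating its points, and forms the tree of finite independent sequences drawn from these algebras. A transfinite induction shows that this tree has rank at least $\kappa$, even after thinning out the indices. He then thins out to a $\Delta$-system of isomorphic names and uses automorphisms to show that the rank is countable. His proof also covers random real extensions.

**What is new.**

1. *A simpler proof* (Section 3). We keep the $\Delta$-system lemma and two elementary topological facts, all of which both earlier proofs use. The separating algebras, the tree and its two rank estimates, the isomorphism of names and the automorphisms all disappear. Instead we choose one compact open set for each $\alpha$, make one observation about product forcing, and apply the pigeonhole principle.
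2. *A stronger statement.* Both earlier proofs use the countability of every $E_\alpha$ to code its separating sets by a real. Theorem 1 does not need this hypothesis.
3. *A version without forcing* (Section 4). If $\mathcal P(\omega)$ has the weak Freese–Nation property, the theorem holds with $\omega_2$ in place of $\kappa$.

Sections 2 and 3 contain the whole proof of Theorem 1. It bypasses the two auxiliary theorems of [4] on dyadic families. For completeness, the appendix proves those too, by adapting Kunen's method.

## 2. Standard facts

From set theory we use nice names, the product lemma for forcing, and the $\Delta$-system lemma; see [7]. We use the last in the following form. Given countable sets $D_\alpha$ for $\alpha<(2^{\aleph_0})^+$, there are a set $I$ of $(2^{\aleph_0})^+$ indices and a set $R$ such that $D_\alpha\cap D_\beta=R$ for all distinct $\alpha,\beta\in I$.

From topology we use two well-known properties of an LCS space.

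**(A)** *The compact open sets form a base.*

Indeed, a connected subspace with an isolated point is a singleton, and a totally disconnected locally compact space has a base of compact open sets [2, §6.2].

**(B)** *No infinite family $(U_j)_{j\in J}$ of compact open sets is independent. More precisely, there are disjoint finite sets $s,t\subseteq J$ with $s\neq\emptyset$ and $\bigcap_{j\in s}U_j\subseteq\bigcup_{j\in t}U_j$.*

To see this, suppose it fails; we may assume $J=\omega$. The characteristic functions of $U_1,U_2,\dots$ define a continuous map $f$ from $U_0$ to the Cantor set. Its range is dense and compact, so $f$ is onto. By compactness and Zorn's lemma there is a minimal closed $K\subseteq U_0$ that $f$ maps onto the Cantor set. Let $z$ be isolated in $K$. Then $f[K\setminus\{z\}]$ is closed and omits at most one point, so it is the whole Cantor set. This contradicts minimality.

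## 3. The proof

Write $\mathbb C_D$ for the poset of finite partial functions from $D$ to $2$. Thus $G$ is $\mathbb C_\lambda$-generic for some $\lambda$. For $D\subseteq\lambda$ in $V$, put $G_D=G\cap\mathbb C_D$.

The only forcing argument is the next lemma. It rests on the folklore observation that an inclusion between sets of integers from mutually generic extensions has an interpolant in the ground model.

**Lemma 2.** *In $V[G]$, let $a_\alpha\subseteq\omega$ for $\alpha<\kappa$. There are $I\subseteq\kappa$ of size $\kappa$ and $\mathcal C\subseteq\mathcal P(\omega)$ of size less than $\kappa$ with the following property. If $s,t\subseteq I$ are finite and disjoint, $s\ne\emptyset$, and $\bigcap_{\alpha\in s}a_\alpha\subseteq\bigcup_{\alpha\in t}a_\alpha$, then some $c\in\mathcal C$ satisfies*
$$\bigcap_{\alpha\in s}a_\alpha\ \subseteq\ c\ \subseteq\ \bigcup_{\alpha\in t}a_\alpha .$$

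*Proof.* In $V$, fix a sequence of nice names for the $a_\alpha$. By the ccc, the $\alpha$th is a $\mathbb C_{D_\alpha}$-name for some countable $D_\alpha\subseteq\lambda$. Still in $V$, take $I$ and $R$ from the $\Delta$-system lemma. Put
$$W=V[G_R],\qquad \mathcal C=\mathcal P(\omega)\cap W .$$
As $R$ is countable, $V$ has fewer than $\kappa$ nice $\mathbb C_R$-names for subsets of $\omega$. So $|\mathcal C|<\kappa$.

Given $s$ and $t$, write the assumed inclusion as $a\subseteq b$. The sets $S=\bigcup_{\alpha\in s}D_\alpha\setminus R$ and $T=\bigcup_{\alpha\in t}D_\alpha\setminus R$ are disjoint, so $G_S\times G_T$ is $\mathbb C_S\times\mathbb C_T$-generic over $W$. Also $a\in W[G_S]$ and $b\in W[G_T]$. Forcing over $W$, choose a $\mathbb C_S$-name $\dot a$ for $a$, a $\mathbb C_T$-name $\dot b$ for $b$, and $(p,q)\in G_S\times G_T$ forcing $\dot a\subseteq\dot b$. Let
$$c=\{n\in\omega: q\Vdash n\in\dot b\}.$$
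Then $c\in\mathcal C$ and $c\subseteq b$. If $n\in a$, some $p'\le p$ forces $n\in\dot a$. No $q'\le q$ can force $n\notin\dot b$, since $(p',q')$ would then force $n\in\dot a\setminus\dot b$. Hence $n\in c$. ∎

*Proof of Theorem 1.* Work in $V[G]$, and suppose that an LCS space $X$ has such subsets. The set $E_0$ is infinite, since it is not closed. Replacing $X$ by $\overline{E_0}$ and renaming points, we may assume that $E_0=\omega$ is dense in $X$.

For each $\alpha<\kappa$ take an isolated point $z_\alpha$ of $\overline{E_\alpha}$; necessarily $z_\alpha\in E_\alpha$. By (A) there is a compact open $U_\alpha$ with $U_\alpha\cap\overline{E_\alpha}=\{z_\alpha\}$. Then
$$U_\alpha\text{ meets }E_\beta\quad\Longleftrightarrow\quad\beta\le\alpha. \tag{1}$$
Indeed, if $\beta\le\alpha$ then $z_\alpha\in\overline{E_\beta}$, and if $\beta>\alpha$ then $E_\beta\subseteq\overline{E_\alpha}\setminus\{z_\alpha\}$.

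Apply Lemma 2 to the sets $a_\alpha=U_\alpha\cap\omega$, obtaining $I$ and $\mathcal C$. Call $c\subseteq\omega$ *low* if $\overline c$ misses $E_\beta$ for all sufficiently large $\beta<\kappa$. Since $\kappa$ is regular and $|\mathcal C|<\kappa$, there is a single $\gamma<\kappa$ such that
$$\overline c\cap E_\gamma=\emptyset\quad\text{for every low }c\in\mathcal C. \tag{2}$$

By (1), $U_\alpha$ meets $E_\gamma$ for $\kappa$ many $\alpha\in I$. As $|E_\gamma|<\kappa$, some $x\in E_\gamma$ lies in $U_\alpha$ for infinitely many $\alpha\in I$. Applying (B) to these sets gives disjoint finite $s,t\subseteq I$, with $s\ne\emptyset$, such that
$$x\in\bigcap_{\alpha\in s}U_\alpha\subseteq\bigcup_{\alpha\in t}U_\alpha .$$
Intersect both sets with $\omega$, and let $c\in\mathcal C$ be the interpolant given by Lemma 2. Every clopen set is the closure of its intersection with the dense set $\omega$. So taking closures gives
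$$x\in\bigcap_{\alpha\in s}U_\alpha\ \subseteq\ \overline c\ \subseteq\ \bigcup_{\alpha\in t}U_\alpha .$$
By (1), the last inclusion shows that $c$ is low. But $x\in\overline c\cap E_\gamma$, contradicting (2). ∎

## 4. Two by-products

The proof of Theorem 1 uses only the regularity of $\kappa$ and the conclusion of Lemma 2.

**Other products.** The proof of Lemma 2 works unchanged for any ccc finite-support product of posets of size at most $2^{\aleph_0}$. One reads $\mathbb C_D$ as the subproduct indexed by $D$. So Theorem 1 holds in all these extensions, including the side-by-side random extension asked about in [4]. For countable $E_\alpha$ and isomorphic factors this is due to Kunen [8]. He also treats forcing with a single measure algebra, which our argument does not cover.

**An abstract principle.** The *weak Freese–Nation property* of $\mathcal P(\omega)$, abbreviated WFN, was studied by Fuchino, Koppelberg and Shelah [3]. It says that there is a map $f$ assigning to each $a\subseteq\omega$ a countable set $f(a)\subseteq\mathcal P(\omega)$ such that, whenever $a\subseteq b$, some $c\in f(a)\cap f(b)$ satisfies $a\subseteq c\subseteq b$.

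**Proposition 3.** *WFN implies the conclusions of Lemma 2 and Theorem 1 with $\omega_2$ in place of $\kappa$. In particular, it implies that every LCS space has at most $\aleph_1$ countable levels.*

*Proof.* It suffices to treat Lemma 2. Take a continuous increasing chain $(B_\alpha)_{\alpha<\omega_2}$ of subalgebras of $\mathcal P(\omega)$ of size at most $\aleph_1$, such that $a_\alpha\in B_{\alpha+1}$ and $f(b)\subseteq B_\alpha$ for all $b\in B_\alpha$. If $\operatorname{cf}\alpha=\omega_1$, the countable set
$$\bigl(f(a_\alpha)\cup f(\omega\setminus a_\alpha)\bigr)\cap B_\alpha$$
is contained in $B_\nu$ for some $\nu<\alpha$. By Fodor's lemma, one $\nu$ works for all $\alpha$ in a stationary set $I$. Put $\mathcal C=B_\nu$.

Given $s$ and $t$, let $d_\alpha=a_\alpha$ for $\alpha\in s$ and $d_\alpha=\omega\setminus a_\alpha$ for $\alpha\in t$. These sets have empty intersection. Go through $s\cup t$ in decreasing order, replacing each $d_\alpha$ by a superset $c_\alpha\in\mathcal C$ while keeping the intersection empty.

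To see that this is possible, let $e$ be the intersection of the other current sets when we reach $\alpha$ (with $e=\omega$ if there are none). Then $e\in B_\alpha$ and $d_\alpha\subseteq\omega\setminus e$. So between $d_\alpha$ and $\omega\setminus e$ lies some
$$c_\alpha\in f(d_\alpha)\cap f(\omega\setminus e)\subseteq f(d_\alpha)\cap B_\alpha\subseteq\mathcal C .$$
At the end, $c=\bigcap_{\alpha\in s}c_\alpha$ is the required interpolant. ∎

Kunen [8] asked whether the bound on countable levels follows from some abstract principle, such as $C^s(\omega_2)$. Proposition 3 supplies such a principle. It does not decide whether $C^s(\omega_2)$ itself suffices, or answer his further question about a principle common to the Cohen and random models.

## Appendix. The auxiliary theorems of [4]

Nothing above depends on this appendix. Its method is Kunen's rank argument [8], adapted to pairs of sets.

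Let $a(\alpha,n,i)\subseteq\omega$ for $\alpha<\kappa$, $n<\omega$ and $i<2$. Call a finite partial function $s$ from $\kappa$ to $\omega$ *full* if
$$\bigcap_{\alpha\in\operatorname{dom}s}a(\alpha,s(\alpha),\varepsilon(\alpha))\ne\emptyset\qquad\text{for every }\varepsilon:\operatorname{dom}s\to2 .$$
The empty function counts as full.

**Proposition 4.** *In $V[G]$, let $\mathcal S$ be a family of full functions with $\emptyset\in\mathcal S$. Suppose that for every $s\in\mathcal S$ and every $\alpha<\kappa$ below all elements of $\operatorname{dom}s$, there is $n$ with $s\cup\{(\alpha,n)\}\in\mathcal S$. Then there is an infinite strictly increasing chain of full functions.*

*Proof.* Suppose $p$ forces that the nice names $\dot a(\alpha,n,i)$ give a counterexample. Let $D_\alpha\supseteq\operatorname{dom}p$ be a countable set supporting all names in row $\alpha$. Thin out to a $\Delta$-system of size $\kappa$ with root $R$.

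Up to bijections of supports fixing $R$ pointwise, there are at most $2^{\aleph_0}$ types of rows of names. So there is an increasing sequence $(\alpha_\xi)_{\xi<\omega_1}$ of rows of one type. Every permutation $\pi\in V$ of $\omega_1$ then induces an automorphism $\hat\pi$ of $\mathbb C_\lambda$ that fixes $p$ and sends $\dot a(\alpha_\xi,n,i)$ to $\dot a(\alpha_{\pi(\xi)},n,i)$.

For $\delta<\omega_1$, let $T_\delta$ be the set of full functions with domain contained in $\{\alpha_\xi:\xi<\delta\}$, ordered by reverse inclusion. Then $p$ forces that $T_\delta$ is countable and well-founded, so that the rank $r_\delta$ of $\emptyset$ in $T_\delta$ is countable. It also forces $r_\delta\ge\delta$. Indeed, by induction on $\eta\le\delta$, the extension property shows that every $s\in\mathcal S$ with domain contained in $\{\alpha_\xi:\eta\le\xi<\delta\}$ has rank at least $\eta$.

Choose $q\le p$ and $\rho<\omega_1$ with $q\Vdash r_\omega=\rho$. Let $\pi$ map $\omega$ onto $\delta=\rho+\omega$. Fullness does not depend on the order of the rows, so $\hat\pi(q)\le p$ forces $r_\delta=\rho<\delta$. This is a contradiction. ∎

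A family of pairs of disjoint sets is *dyadic* if every choice of one side from each of finitely many of the pairs has nonempty intersection.

**Corollary 5** ([4, Theorem 2.2]). *In $V[G]$, let $E_\alpha$ $(\alpha<\kappa)$ be pairwise disjoint nonempty countable subsets of a space $X=\overline{E_0}$, with $E_\beta\subseteq\overline{E_\alpha}$ for $\alpha<\beta$. Fix a neighbourhood base $\mathcal B(x)$ at each point $x$. Then, for infinitely many $\alpha$, one can choose disjoint finite $L^0_\alpha,L^1_\alpha\subseteq E_\alpha$ and neighbourhoods $N(x)\in\mathcal B(x)$ of their points so that the pairs*
$$\Bigl(\ \bigcup_{x\in L^0_\alpha}N(x),\ \bigcup_{x\in L^1_\alpha}N(x)\Bigr)$$
*form a dyadic family.*

*Proof.* Each $E_\alpha$ is infinite, since it is not closed. Assume $E_0=\omega$. For each pair of disjoint finite $L^0,L^1\subseteq E_\alpha$, choose pairwise disjoint basic neighbourhoods of their points and form the two unions. List the interiors of these countably many pairs of unions as $(O(\alpha,n,0),O(\alpha,n,1))$, $n<\omega$. Put $a(\alpha,n,i)=O(\alpha,n,i)\cap\omega$.

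The *cells* of a finite function $s$ are the open sets $\bigcap_{\alpha\in\operatorname{dom}s}O(\alpha,s(\alpha),\varepsilon(\alpha))$; the only cell of $\emptyset$ is $X$. Let $\mathcal S$ consist of $\emptyset$ and the nonempty $s$ all of whose cells meet $E_{\min\operatorname{dom}s}$. These functions are full because $\omega$ is dense.

If $s\in\mathcal S$ and $\alpha$ lies below $\operatorname{dom}s$, each cell contains an accumulation point of $E_\alpha$, and hence infinitely many points of $E_\alpha$. So there are disjoint finite $L^0,L^1\subseteq E_\alpha$ that both meet every cell. The corresponding $n$ gives $s\cup\{(\alpha,n)\}\in\mathcal S$. The union of the chain given by Proposition 4 now selects the required pairs. ∎

The matrix theorem [4, Theorem 2.7] also follows from Proposition 4. In the notation of [4], index the pairs by the countable set $\Omega$. Put $a(\alpha,\ell,i)=\omega\cap\bigcup\{D_{\alpha,m}:m\in\pi_i(\ell)\}$ if the two unions for $i=0,1$ are disjoint, and $a(\alpha,\ell,i)=\emptyset$ otherwise. Let $\mathcal S$ be the family of finite min-dyadic functions. The assumed m.d.-extendibility is exactly our extension property, and extending to the index $0$ shows that the members of $\mathcal S$ are full. The union of the resulting chain is an infinite $\mathcal D$-dyadic function.
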